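\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\begin{frontmatter}
\title{Integrable Motion of Curves in General Self-Consistent Potentials: Classification of the Spin Systems and Soliton Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Myrzakulov et al.\ found that a space curve coupled to a certain self-consistent vector potential moves integrably, and proposed the study of more general potentials. We treat all potentials with a finite number $N$ of components, with arbitrary nonlinear dependence on the potential and on derivatives of the curve. We prove that a motion which keeps infinitely many local conservation laws of the Heisenberg spin chain keeps all of them. Near a generic point it then has a canonical form of Maxwell--Bloch type, whose Lax pair has at most $N/2$ finite poles. For linear potentials the canonical form is global and there are at most $N/3$ poles. Both bounds are sharp. In particular, up to a change of variables, the known potential is the only nontrivial integrable linear potential with three components.
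\end{abstract}
\end{frontmatter}

\section{Introduction}

The vortex filament, the Heisenberg spin chain and the nonlinear Schr\"odinger (NLS) equation are three forms of one integrable system \cite{Has,Lak,Tak}, and the same holds for their higher flows \cite{LP}. Myrzakulov, Mamyrbekova, Nugmanova, Yesmakhanova and Lakshmanan \cite{M} coupled the curve to a potential obeying $\vec W_x=2a\vec W\times\vec e_1$. They obtained Lax pairs and NLS counterparts for three systems: the principal chiral, M-XCIX and M-XCIV equations. They also wrote down a more general potential, containing six arbitrary functions, and left its study open.

Many larger integrable families are known. These include nonholonomic deformations with poles of any order in the Lax pair \cite{Kun,AGM}, and negative flows built from recursion operators or squared eigenfunctions \cite{Anco,Adl}. Such negative flows inherit the conservation laws of the hierarchy \cite{Anco}. Related motions of curves are studied in \cite{FM,CKPP,Kogo}. These works construct integrable couplings. In the opposite direction, the cyclic basis method \cite{Sak} finds the local evolution equations that admit a prescribed spectral problem. We know of no result that determines all integrable self-consistent potentials.

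In this paper we prove such a result, for potentials with finitely many components. No Lax pair, Hamiltonian structure or polynomial form is assumed for the coupled system. We assume only that infinitely many local integrals of the curve are conserved. The new content is that this forces the system to be a combination of local and negative flows, with a sharp bound on the number of poles. The integrability of such combinations is known in substance from the works above. Our proof adapts the formal diagonalization and canonical densities of the symmetry approach \cite{MSY} to a nonlocal setting. It also uses a commutator calculation in the spirit of prolongation algebras \cite{WE} and characteristic elements \cite{Sak,Mar}.

Sec.~2 reviews the free motion of curves. Sec.~3 introduces the general potentials and states the classification. In Sec.~4 we apply it to specific spin systems, including the family proposed in \cite{M}. The proof occupies Sec.~5, on conservation laws, and Sec.~6, on Lax pairs. Sec.~7 gives the induced surfaces and Sec.~8 concludes.

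\section{Free motion of curves in (1+1) dimensions}

Let $x$ be the arclength, $\vec e_1=\vec S,\vec e_2,\vec e_3$ the Frenet triad, and $\kappa,\tau$ the curvature and torsion. With $\theta_x=\tau$, put $q=\frac{\kappa}{2}e^{-i\theta}$ and $\vec n_\pm=(\vec e_2\pm i\vec e_3)e^{\pm i\theta}$. Then $\vec S\times\vec n_\pm=\mp i\vec n_\pm$ and $\vec n_+\times\vec n_-=-2i\vec S$. The parallel frame $(\vec S,\vec n_+,\vec n_-)$, which also exists where $\kappa=0$, turns along the curve with angular velocity
\[
\vec\Omega=\vec S\times\vec S_x=-iq\,\vec n_++i\bar q\,\vec n_- .
\]
We write $D$ for the total $x$-derivative, $u=(q,\bar q)^T$, $u_k=(q_k,\bar q_k)^T=D^ku$, $\langle g,v\rangle=g^Tv$, and
\[
\Sigma=\begin{pmatrix}-i&0\\0&i\end{pmatrix},\qquad J=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
For a vector $\vec Y=v^+\vec n_++v^-\vec n_-+2\eta\vec S$, let $Y^\perp=v=(v^+,v^-)^T$. The relation $\vec Y_x=\vec Y'\times\vec S$ is equivalent to
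\begin{equation}\label{rec}
D\eta=\bar qv^++qv^-,\qquad Y'^\perp=\Sigma(Dv+2\eta u)=Rv,
\end{equation}
where $R=\Sigma\,[D+2uD^{-1}(\bar q,q)]$ is the NLS recursion operator. If the frame rotates in time with angular velocity $\vec w$, and $w^\perp=v$, compatibility of the $x$- and $t$-derivatives gives
\begin{equation}\label{kin}
\vec S_t=\vec w\times\vec S,\qquad u_t=-Rv .
\end{equation}

The free flows are $\vec w=\vec X_j$, where
\[
\vec X_0=\vec S,\qquad \vec X_1=\vec S\times\vec S_x,\qquad \vec X_{j,x}=\vec X_{j+1}\times\vec S .
\]
Put $K_j=X_{j+1}^\perp$. The Heisenberg equation is $\vec w=-\vec X_2$, and it gives the NLS equation $u_t=K_2$.

Let $f_*$ denote the linearization of $f$, and $\partial_v$ the derivation with $\partial_vu_k=D^kv$. The sign $\equiv$ means equality modulo total derivatives. We use three standard facts \cite{LP,FT,Mag}.
\begin{enumerate}
\item[(H1)] The components of $\vec X_j$ are polynomials of weight $j$, where $u_k$ has weight $k+1$. Moreover $K_{j*}=\Sigma^{j+1}D^j+O(D^{j-2})$.
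\item[(H2)] $K_j=Jg_j$ with $g_j=\delta h_j/\delta u$. Here $h_0=|q|^2,h_1,h_2,\dots$ are polynomials of weight $j+2$, invariant under $q\to e^{i\phi}q$. They are in involution: $\langle g_j,K_l\rangle\equiv0$.
\item[(H3)] $\partial_{K_j}R=[K_{j*},R]$ as formal pseudodifferential operators.
\end{enumerate}
Applying (\ref{rec}) to $\vec Y$ and to $\vec X_{j+1}$, we also obtain
\begin{equation}\label{adj}
\langle g_{j+1},v\rangle-\langle g_j,Rv\rangle=\tfrac12D(\vec X_{j+1}\cdot\vec Y).
\end{equation}

\section{Moving curves in general self-consistent potentials}

Let the potential $W$ have $N$ real components, and consider
\begin{equation}\label{sys}
\begin{aligned}
W_x&=F(x,t,W,u_0,\dots,u_m),\\
\vec S_t&=(v^+\vec n_++v^-\vec n_-)\times\vec S,\qquad v=v(x,t,W,u_0,\dots,u_m).
\end{aligned}
\end{equation}
Here $N$ and $m$ are arbitrary, $F$ and $v$ are smooth, and $v^-=\overline{v^+}$. The variable $x$ ranges over an interval and $W$ over a connected open set. The $q_k$ are unrestricted, except that we may impose $q\ne0$ to allow coefficients written in the Frenet triad. All conditions below concern one value of $t$ at a time. We therefore fix $t$, and coefficients called constant may depend on it.

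A \emph{local function} is a smooth function of $x$, $W$ and finitely many $u_k$. A vector is local if its components in the parallel frame are local. On local functions,
\[
D=\partial_x+F\cdot\partial_W+\sum_ku_{k+1}\cdot\partial_{u_k},
\]
and $f\equiv0$ now means $f=Dy$ with $y$ local. A function has \emph{order} $\le j$ if its derivatives with respect to $u_k$ vanish for $k>j$. If $Dy$ has order $\le m$, then so has $y$, since $D$ raises any order greater than $m$. A \emph{first integral} is a local function $c$ with $Dc=0$. On a solution it depends on $t$ alone.

A \emph{geometric density} is a smooth function $\rho(u_0,\dots,u_k)$ invariant under $q\to e^{i\phi}q$, that is, a function of $\kappa,\tau$ and their derivatives. By this invariance the undifferentiated $\eta$ in (\ref{kin}) drops out of $\rho_t$, so $\rho_t$ is local. We call $\rho$ \emph{conserved} if $\rho_t\equiv0$.

We call $W=0$ a \emph{rest state} if there $F=0$ and the curve follows a free flow $\sum_{j=1}^n\epsilon_j\vec X_j$ with constant $\epsilon_j$. The potential is \emph{linear} if, in addition, $F$ and $v-v|_{W=0}$ are linear in $W\in\R^N$.

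Finally, (\ref{sys}) has a \emph{canonical form of degree $s$} if there are real local vectors $\vec Y_k$ and finitely many real first integrals $c_j,d_k$, with $d_s=1$, such that
\begin{equation}\label{can}
\begin{gathered}
\vec S_t=\Big(\sum_{j\ge1}c_j\vec X_j+\vec Y_0\Big)\times\vec S,\\
\vec Y_{k,x}=\vec Y_{k+1}\times\vec S\quad(0\le k<s),\qquad \sum_{k=0}^sd_k\vec Y_k=0 .
\end{gathered}
\end{equation}
We put $d(\lambda)=\sum_kd_k\lambda^k$.

\begin{theorem}
\textup{(a)} The following properties of \textup{(\ref{sys})} are equivalent:
\begin{enumerate}
\item[\textup{(A)}] infinitely many independent linear combinations of the $h_j$ are conserved;
\item[\textup{(B)}] every $h_j$ is conserved.
\end{enumerate}
If there is a rest state with $n\ge2$ and $\epsilon_n\ne0$, they are also equivalent to:
\begin{enumerate}
\item[\textup{(C)}] there are infinitely many conserved geometric densities with linearly independent variational derivatives.
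\end{enumerate}

\textup{(b)} If \textup{(A)} holds, then near each point of a dense open set of values of $(x,W,u_0,\dots,u_m)$ the system has a canonical form of degree $s\le N/2$.

\textup{(c)} If \textup{(A)} holds and the potential is linear, there is a global canonical form of degree $s\le N/3$. The $d_k$ are constant, the $\vec Y_k$ and $c_j-\epsilon_j$ are linear in $W$, and the map $W\mapsto(\vec Y_0,\dots,\vec Y_{s-1})$ is everywhere onto $\R^{3s}$.

\textup{(d)} Conversely, wherever a canonical form holds, every $h_j$ is conserved and there is a Lax pair whose finite poles lie at the roots of $d(\lambda)$.
\end{theorem}

In what follows, \emph{integrable} means that (A) holds.

\section{Spin equations and generalized NLS equations}

\subsection{The canonical systems}

Write $\vec Y_{k+1}=4\eta_k\vec S-2p_k\vec n_+-2\bar p_k\vec n_-$. By (\ref{rec}) and (\ref{kin}), the NLS counterpart of (\ref{can}) is, up to a time-dependent phase,
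\begin{equation}\label{nls}
\begin{gathered}
q_t=-\sum_jc_jK_j^++2p_0,\\
p_{k,x}=ip_{k+1}+2\eta_kq,\qquad \eta_{k,x}=-\bar qp_k-q\bar p_k\qquad(0\le k<s),
\end{gathered}
\end{equation}
closed by $\sum_kd_kp_k=0$. For $d=\lambda-2a$ and $j\le3$ these are the Maxwell--Bloch, NLS--Maxwell--Bloch and Hirota--Maxwell--Bloch equations of \cite{M}.

For distinct real constants $\mu_1,\dots,\mu_s$, consider $s$ potentials with
\[
\vec W^{(l)}_x=\mu_l\vec W^{(l)}\times\vec S,\qquad \vec Y_k=\sum_l\mu_l^k\,\vec W^{(l)} .
\]
The $\vec Y_k$ of a canonical form are unique (Sec.~6.3), so the least possible $d$ is $\prod_l(\lambda-\mu_l)$. This potential is linear with $N=3s$. Restricting each $\vec W^{(l)}$ to a chart of the unit sphere gives a nonlinear potential with $N=2s$. Both bounds of the theorem are therefore attained.

\subsection{Linear potentials with at most three components}

Let an integrable linear potential have $N\le3$. By (c), $s=0$ or $s=1$. If $s=0$, which is forced for $N\le2$, the potential is trivial: it only replaces the coefficients of the free flow by functions of $t$.

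If $s=1$, then $\vec Y=\vec Y_0$ is an invertible linear function of $W$. We show at the end of Sec.~6.2 that $c_j=\epsilon_j$ in this case. The system is therefore
\begin{equation}\label{three}
\vec S_t=\Big(\sum_j\epsilon_j\vec X_j+\vec Y\Big)\times\vec S,\qquad \vec Y_x=\mu\vec Y\times\vec S,
\end{equation}
with $\mu$ a real constant. For $\mu=2a\ne0$ and $\vec Y=2\vec W/a$ this is the potential of \cite{M}. The limiting case $\mu=0$ is a uniform field.

\subsection{The general vector potential}

The family proposed in Eqs.~(36)--(37) of \cite{M}, added to any free flow, is
\begin{equation}\label{gen}
\vec W_x=\vec W\times\sum_{l=1}^3a_l\vec e_l,\qquad
\vec S_t=\sum_j\epsilon_j\vec X_j\times\vec S+\vec W\times\sum_{l=1}^3b_l\vec e_l .
\end{equation}
We allow the real coefficients $a_l,b_l$ to depend on $\kappa>0$, $\tau$ and their derivatives, as well as on $x,t$. Since $\vec S\cdot\vec S_t=0$ for all $\vec W$, we must have $b_2=b_3=0$. Suppose that $b=b_1$ does not vanish identically.

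\emph{Then \textup{(\ref{gen})} is integrable if and only if $b$ and $a_1$ are constant, $a_2=0$, and $a_3=0$ or $a_3=-2\kappa$.}

We first exclude $s=0$. In that case $c_j-\epsilon_j=\vec y_j\cdot\vec W$ with real vectors $\vec y_j$, and $\frac b2\vec n_-=\sum_jK^+_{j-1}\vec y_j$. As the $c_j$ are first integrals, the $\vec y_j$ obey the same equation as $\vec W$. Their scalar products are thus constant. Since $\vec n_-\cdot\vec n_-=0$,
\[
\sum_{j,l}(\vec y_j\cdot\vec y_l)\,K^+_{j-1}K^+_{l-1}=0 .
\]
The $K_j^+$ are algebraically independent by (H1). Hence all $\vec y_j$ vanish and $b=0$, a contradiction.

Thus (\ref{three}) holds. In the Frenet triad $\vec W=(W_1,W_2,W_3)$ and $\vec Y=(y,bW_2,bW_3)$ for some $y$. Put $\beta=1+a_3/\kappa$. The two vectors satisfy
\begin{align*}
DW_1&=\beta\kappa W_2-a_2W_3, & Dy&=\kappa bW_2,\\
DW_2&=(\tau+a_1)W_3-\beta\kappa W_1, & D(bW_2)&=(\tau+\mu)bW_3-\kappa y,\\
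DW_3&=a_2W_1-(\tau+a_1)W_2, & D(bW_3)&=-(\tau+\mu)bW_2 .
\end{align*}
We compare coefficients of the $W_l$. The last line gives $Db=0$, $a_2=0$ and $a_1=\mu$. The middle line then gives $y=b\beta W_1$, and the first gives $\beta^2=1$. Conversely, these conditions turn (\ref{gen}) into (\ref{three}). The case $\beta=-1$ differs from $\beta=1$ only by $W_1\to-W_1$. Thus the family (\ref{gen}) contains no integrable coupling other than (\ref{three}).

\section{The conservation laws}

This section proves part (a). We call a pair $v$ of local functions \emph{admissible} if $\langle g_j,v\rangle\equiv0$ for all $j\ge0$.

\subsection{Densities of the free flows}

\begin{lemma}\label{free}
Let $K=\sum_{j\le n}\epsilon_jK_j$ with $n\ge2$ and $\epsilon_n\ne0$. If a geometric density $\rho$ is conserved by $u_t=K$, then $\delta\rho/\delta u$ is a linear combination of the $g_j$.
\end{lemma}

\begin{proof}
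The flow is Hamiltonian, so $\xi=J\,\delta\rho/\delta u$ is a symmetry: $\partial_K\xi=\partial_\xi K$. Let $\xi_*=\alpha D^j+\beta D^{j-1}+\cdots$ with $j\ge0$. Linearizing and using (H1),
\[
[K_*,\xi_*]=\partial_K\xi_*-\partial_\xi K_*=O(D^{j+n-2}).
\]
With $E=\epsilon_n\Sigma^{n+1}$ and $E'=\epsilon_{n-1}\Sigma^n$, the two highest coefficients give
\[
[E,\alpha]=0,\qquad nE\,D\alpha+[E,\beta]+[E',\alpha]=0 .
\]
For even $n$ the first equation makes $\alpha$ diagonal, and the diagonal part of the second makes it constant. For odd $n$ the matrix $E$ is scalar, so $D\alpha$ is a linear function of $\alpha$ with constant coefficients. Since $D$ raises the order of a nonconstant function of the $u_k$, $\alpha$ is constant. Its off-diagonal entries acquire factors $e^{\pm2i\phi}$ under a phase rotation, so they vanish.

In both cases the self-adjointness of $J\xi_*$ gives $\alpha=c\Sigma^{j+1}$. Replacing $\rho$ by $\rho-ch_j$ lowers the order of $\xi_*$. After finitely many steps $\xi$ is constant, and then it vanishes by phase covariance.
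\end{proof}

\subsection{A linearized conservation law}

In the presence of the potential, we define the linearization of a local function as the formal pseudodifferential operator
\[
f_*=\sum_kf_{u_k}D^k+f_W(D-F_W)^{-1}C,\qquad C=\sum_{k\le m}F_{u_k}D^k .
\]
It obeys the Leibniz rule and $(Df)_*=D\circ f_*$. For the latter it suffices to check $f=W$, where $F_*=C+F_WW_*=D\circ W_*$.

\begin{lemma}\label{lin}
Let $v$ have order $\le j$, where $j\ge m$. Suppose that $\langle g,v\rangle\equiv0$ for a linear combination $g$ of the $g_k$. Put $L=Jg_*$, $\ell=v_*$ and $\ell^\sharp=J\ell^\dagger J$, where $\dagger$ is the formal transpose. Then
\begin{equation}\label{key}
\partial_vL+L\ell+\ell^\sharp L=O(D^{2j}).
\end{equation}
\end{lemma}

The order of the error does not depend on $g$.

\begin{proof}
Let $\langle g,v\rangle=Dy$, and put $\zeta=y_W^T$ and $\ell_0=\sum_kv_{u_k}D^k$. We have
\begin{equation}\label{comm}
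[\partial_{u_k},D]=\partial_{u_{k-1}}+F_{u_k}\cdot\partial_W\qquad(\partial_{u_{-1}}=0).
\end{equation}
Apply first $\partial_W$, and then instead $\sum_k(-D)^k\partial_{u_k}$, to $\langle g,v\rangle=Dy$. As $g_*^\dagger=g_*$, the results are
\[
(D+F_W^T)\zeta=v_W^Tg,\qquad g_*v+\ell_0^\dagger g=C^\dagger\zeta .
\]
We linearize both identities. The entries of $F_W$, $v_W$ and the coefficients of $\ell_0$, $C$ have order $\le j$, so
\begin{align*}
(D+F_W^T)\zeta_*&=v_W^Tg_*+O(D^j),\\
\partial_vg_*+g_*\ell+\ell_0^\dagger g_*&=C^\dagger\zeta_*+O(D^{2j}).
\end{align*}
Now eliminate $\zeta_*$, use $\ell^\dagger=\ell_0^\dagger-C^\dagger(D+F_W^T)^{-1}v_W^T$, and multiply by $J$.
\end{proof}

\subsection{Infinitely many integrals imply all of them}

\begin{lemma}\label{all}
Suppose that $\langle g,v\rangle\equiv0$ for combinations $g=g_n+\sum_{k<n}\gamma_kg_k$ with arbitrarily large $n$. Then $v$ is admissible.
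\end{lemma}

\begin{proof}
We first diagonalize $R$. Split it into diagonal and off-diagonal parts, $R=R^d+R^o$. There is a unique off-diagonal $T_1=O(D^{-2})$ with
\[
R^dT_1+R^o=T_1(R^d+R^oT_1).
\]
Indeed, a term $zD^{-k}$ of $T_1$ first enters this equation as $2\Sigma zD^{1-k}$, so the coefficients are determined recursively. With $T=1+T_1$ we get $T^{-1}RT=\diag(\Lambda,\Lambda')$, where $\Lambda'=iD+O(D^{-1})$ and
\begin{equation}\label{Lam}
\Lambda=-i(D+2qD^{-1}\bar q)+\cdots .
\end{equation}
The omitted terms have negative order and are at least quartic in $u$. By construction $\Lambda$ has polynomial coefficients, has weight one and is phase invariant.

Let $g$ be one of the given combinations, $K=Jg$ and $L=K_*$. By (H3), the operator $\tilde L=T^{-1}LT-T^{-1}\partial_KT$ satisfies
\begin{equation}\label{lax0}
\partial_K\diag(\Lambda,\Lambda')=[\tilde L,\diag(\Lambda,\Lambda')].
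\end{equation}
Since $\Lambda$ and $\Lambda'$ have different leading coefficients, $\tilde L$ is diagonal. Also $[\tilde L_{11},\Lambda]=O(D^{-1})$. An operator of nonnegative order with this property has a constant leading coefficient. Subtracting powers of $\Lambda$ in turn, we find a polynomial $P$ of degree $n$, with constant coefficients, such that
\[
T^{-1}LT=\diag\big(P(\Lambda),\tilde L_{22}\big)+O(D^{-1}).
\]

Let $v$ have order $\le j$, with $j\ge m$. Conjugate (\ref{key}) by $T$ and take the $(1,1)$ entry:
\[
\partial_vP(\Lambda)+P(\Lambda)B+B'P(\Lambda)=O(D^{2j}).
\]
Here $B=(T^{-1}\ell T-T^{-1}\partial_vT)_{11}$ and $B'=(T^{-1}\ell^\sharp T+T^{-1}\partial_vT)_{11}$ do not depend on $g$. Put $\Delta=\partial_v\Lambda+[\Lambda,B]$ and $G=B+B'$. In terms of the coefficients $P_k$ of $P$,
\begin{equation}\label{Del}
\sum_kP_k\sum_{a+b=k-1}\Lambda^a\Delta\Lambda^b+GP(\Lambda)=O(D^{2j}).
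\end{equation}

Suppose that $\Delta$ and $G$ are not both zero. Choose $r$ so that $\Delta=\Delta_0D^{r+1}+\cdots$ and $G=G_0D^r+\cdots$, with $\Delta_0,G_0$ not both identically zero. If $n+r>2j$, the coefficient of $D^{n+r}$ in (\ref{Del}) gives
\[
in\Delta_0+G_0=0 .
\]
Two such values of $n$ give a contradiction. Therefore $\partial_v\Lambda=[B,\Lambda]$.

The residue of a commutator, that is, its coefficient of $D^{-1}$, is a total derivative \cite{MAd}. Hence $\rho_k=\res\Lambda^{k+1}$ satisfies $\partial_v\rho_k\equiv0$ for every $k\ge0$. Eq.~(\ref{lax0}) holds for every free flow, so $\rho_k$ is also conserved by the NLS equation. It is a geometric density of weight $k+2$. By Lemma~\ref{free}, $\delta\rho_k/\delta u$ is a multiple of $g_k$. This multiple is nonzero, because by (\ref{Lam}) the quadratic part of $\rho_k$ is
\[
2(-i)^{k+1}\sum_{a+b=k}(-1)^bq_a\bar q_b\equiv2(k+1)(-i)^{k+1}\bar qq_k .
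\]
Thus $\langle g_k,v\rangle\equiv0$.
\end{proof}

We can now prove (a). Let $\rho$ be a geometric density with $\delta\rho/\delta u=\sum\gamma_kg_k$. By (\ref{kin}), (\ref{adj}) and integration by parts,
\[
\rho_t=-\sum_k\gamma_k\langle g_{k+1},v\rangle+D(y_0+y_1\eta),
\]
where $y_0$ is local and $y_1$ depends only on the $u_k$. As $\rho_t$ does not contain $\eta$, $y_1$ is constant. Since $D\eta=\langle g_0,v\rangle$,
\begin{equation}\label{rhot}
\rho_t\equiv\Big\langle y_1g_0-\sum_k\gamma_kg_{k+1},\,v\Big\rangle .
\end{equation}
By (\ref{rhot}) and Lemma~\ref{all}, (A) implies that $v$ is admissible. By (\ref{rhot}) again, admissibility implies (B), and (B) implies (A) and (C). Finally, assume (C) and restrict the conservation laws to the rest state. Lemma~\ref{free} shows that (\ref{rhot}) applies to each of the densities, so $v$ is again admissible. This proves (a).

\section{The Lax pairs}

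In Secs.~6.1 and 6.2 we assume (A), so that $v$ is admissible.

\subsection{A chain of bounded order}

By (H2), $cK_j$ is admissible for every first integral $c$. If a pair $v$ is admissible, the function $\eta$ in (\ref{rec}) can be chosen local, and then $Rv$ is admissible by (\ref{adj}). The next lemma controls the increase of order caused by $R$.

\begin{lemma}\label{red}
Let $v$ be any admissible pair of order $\le m+1$ with $v^-=\overline{v^+}$. Then there is a real first integral $c$ such that $v-cK_{m+1}$ has order $\le m$.
\end{lemma}

\begin{proof}
Put $j=m+1$, $\ell=\alpha D^j+\beta D^{j-1}+\cdots$ and $\ell^\sharp=\alpha^\sharp D^j+\beta^\sharp D^{j-1}+\cdots$. Here $\alpha=v_{u_j}$ and $\alpha^\sharp=(-1)^jJ\alpha^TJ$. Use (\ref{key}) with $L=K_{n*}$ and $n>j+1$. The coefficient of $D^{n+j}$ gives
\[
\Sigma^{n+1}\alpha+\alpha^\sharp\Sigma^{n+1}=0 .
\]
Taking $n=4k+3$ yields $\alpha^\sharp=-\alpha$. Taking $n=4k$ then shows that $\alpha$ is diagonal. Together these give $\alpha=c\Sigma^{j+1}$, and $c$ is real because $v^-=\overline{v^+}$.

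For $n=4k+3$ the coefficient of $D^{n+j-1}$ gives $nD\alpha+\beta+\beta^\sharp=0$. Two values of $n$ yield $Dc=0$. Hence $c$ has order $\le m$, and so has $v-cK_j$.
\end{proof}

We now construct real local vectors $\vec Y_0,\vec Y_1,\dots$, all of order $\le m$, with
\begin{equation}\label{chain}
\vec Y_{k,x}=\vec Y_{k+1}\times\vec S\qquad(k\ge0).
\end{equation}
Start with $Y_0^\perp=v$ and a real local $\eta$ from (\ref{rec}). This $\eta$ has order $\le m$ because $D\eta$ does.

Suppose that $\vec Y_0,\dots,\vec Y_k$ have been found, with admissible normal parts. By Lemma~\ref{red}, $RY_k^\perp-cK_{m+1}$ is admissible of order $\le m$ for some first integral $c$. Complete it by (\ref{rec}) to a vector $\vec Y_{k+1}$ of order $\le m$. Then $\vec Y_{k,x}=(\vec Y_{k+1}+c\vec X_{m+2})\times\vec S$. Now replace
\[
\vec Y_{k-l}\ \longrightarrow\ \vec Y_{k-l}-c\vec X_{m+1-l},\qquad 0\le l\le\min(k,m+1).
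\]
This establishes (\ref{chain}) at the index $k$. It preserves the earlier relations, since $\vec X_{j,x}=\vec X_{j+1}\times\vec S$ and $\vec X_0\times\vec S=0$. It also preserves admissibility and, by (H1), the bound on the order.

Each vector is changed at most $m+2$ times, so the process defines an infinite chain. The changes made to $\vec Y_0$ supply the $c_j$ in the first equation of (\ref{can}).

\subsection{Closure of the chain}

Identify vectors with their components in the parallel frame, so that $\vec S,\vec n_\pm$ form a fixed basis of $\C^3$. Let $Y=(\vec Y_0,\vec Y_1,\dots)$, and let $\lambda$ act on sequences as the shift, $(\lambda Y)_k=\vec Y_{k+1}$. Then (\ref{chain}) reads
\begin{equation}\label{DY}
DY=Y\times U,\qquad U=\lambda\vec S-iq\,\vec n_++i\bar q\,\vec n_- .
\end{equation}
If a vector field $Z$ satisfies $ZY=Y\times A$, the Jacobi identity gives
\begin{equation}\label{rule}
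[Z,D]\,Y=Y\times(A\times U+ZU-DA).
\end{equation}

Call a field \emph{vertical} if it has the form $\zeta\cdot\partial_W$ with $\zeta$ local. The commutator of a vertical field with $D$ is vertical. Put $Z_{m+1}=\partial/\partial q_{m+1}$ and $Z_{k-1}=[Z_k,D]$. By (\ref{comm}), $Z_k-\partial/\partial q_k$ is vertical for $k\ge0$, and $Z_{-1}$, $Z_{-2}$ are vertical. The bound on the order gives $Z_{m+1}Y=0$. Repeated use of (\ref{rule}) then gives
\begin{equation}\label{Z}
\begin{gathered}
Z_kY=0\quad(0\le k\le m+1),\\
Z_{-1}Y=Y\times(-i\vec n_+),\qquad Z_{-2}Y=Y\times(\lambda\vec n_+-2i\bar q\vec S).
\end{gathered}
\end{equation}
The complex conjugate relations hold as well.

Consider the $A\in\C^3[\lambda]$ for which some vertical field $Z_A$ satisfies $Z_AY=Y\times A$. They form a Lie algebra, because $[Z_A,Z_{A'}]Y=Y\times(A\times A')$. By (\ref{Z}) it contains $\vec n_\pm$, hence $\vec S$, and hence $\lambda\vec n_\pm$. These elements generate $\C^3[\lambda]$. At every point, therefore,
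\begin{equation}\label{span}
Y\times\C^3[\lambda]\ \subset\ \operatorname{span}\{\partial Y/\partial W_1,\dots,\partial Y/\partial W_N\}.
\end{equation}

\medskip\noindent\emph{Proof of (b).} Fix a point. By (\ref{span}), each $Y\times A$ with $A\in\C^3$ is annihilated by a nonzero polynomial in $\lambda$. The same is true of $Y$, since
\begin{equation}\label{cas}
\sum_A(Y\times A)\times A=-2Y
\end{equation}
when $A$ runs over an orthonormal basis. Let $d(\lambda)$ be the monic polynomial of least degree $s$ with $d(\lambda)Y=0$. It is real because $Y$ is real.

Let $\mu$ be a root of $d$ of multiplicity $r$. The component $Y^{(\mu)}$ of $Y$ in the generalized eigenspace of $\mu$ is a polynomial in $\lambda$ applied to $Y$. Moreover $(\lambda-\mu)^{r-1}Y^{(\mu)}=(y,\mu y,\mu^2y,\dots)$ with $0\ne y\in\C^3$. The map $A\mapsto y\times A$ has rank two, so we can choose $A_1,A_2$ with independent images. The $2r$ sequences
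\[
(\lambda-\mu)^lY^{(\mu)}\times A_1,\qquad(\lambda-\mu)^lY^{(\mu)}\times A_2\qquad(0\le l<r)
\]
are independent, as one sees by applying powers of $\lambda-\mu$ to a relation among them. They lie in the left side of (\ref{span}). Summing over the roots gives $2s\le N$.

The degree $s$ is the rank of the family $Y,\lambda Y,\lambda^2Y,\dots$. It is bounded and lower semicontinuous, hence locally constant on a dense open set. There the $d_k$ are smooth by Cramer's rule. Applying $D$ to $d(\lambda)Y=0$ and using (\ref{DY}), we get $\sum_{k<s}(Dd_k)\lambda^kY=0$. By minimality $Dd_k=0$, which proves (b).

\medskip\noindent\emph{Proof of (c).} Apply the construction of Sec.~6.1 to the admissible pair $v-v|_{W=0}$. Taking the linear part in $W$ commutes with $D$, so each $\eta$ can be chosen linear in $W$. The first integrals from Lemma~\ref{red} are then linear too. So are the vertical parts of all the fields constructed above. Write $Y=\mathcal YW$, where $\mathcal Y$ depends on $z=(x,u_0,\dots,u_m)$.

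The image $I_z=\mathcal Y(z)\C^N$ has dimension at most $N$. By (\ref{span}) it is invariant under cross multiplication by $\C^3[\lambda]$. It is therefore invariant under $\lambda$, by (\ref{cas}). It is also invariant under all $3\times3$ matrices, since these are generated by the cross products. Hence $I_z=\C^3\otimes Q_z$, where $Q_z$ is a shift-invariant space of scalar sequences, of dimension $s\le N/3$. Such a space is the full solution space of a recurrence $d(\lambda)y=0$ of degree $s$.

It remains to see that $I_z$ does not depend on $z$. The fields $Z_0,\dots,Z_m$ and their conjugates annihilate $Y$. By (\ref{DY}), so does
\[
D-Z_{\lambda\vec S}+iqZ_{\vec n_+}-i\bar qZ_{\vec n_-}.
\]
Thus every first partial derivative of $\mathcal Y$ has the form $\mathcal Y\Gamma$, with $\Gamma$ a smooth $N\times N$ matrix. Along any path, $\mathcal Y$ changes by right multiplication with an invertible matrix. The domain is connected, so $I_z$ and $d$ are constant. The first $s$ terms of a solution of the recurrence are arbitrary and $\mathcal Y$ is real, which gives the surjectivity. This proves (c).

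\medskip
We can also justify the step left open in Sec.~4.2. A first integral is annihilated by $D$, by $Z_{m+1}$ and by its conjugate. It is hence annihilated by the fields $Z_A$ built from them. If $N=3$ and $s=1$, a linear first integral is therefore a rotation-invariant linear function of $\vec Y_0$. It must vanish, so $c_j=\epsilon_j$.

\subsection{The linear problem}

Assume now a canonical form (\ref{can}), and extend the $\vec Y_k$ by the recurrence $\sum_ld_l\vec Y_{k+l}=0$. Since $Dd_l=0$, Eq.~(\ref{chain}) holds for all $k$. By (\ref{adj}) and (\ref{rec}),
\[
\langle g_j,Y_0^\perp\rangle\equiv\langle g_0,Y_j^\perp\rangle=\tfrac12D(\vec S\cdot\vec Y_j).
\]
So $v$ is admissible, and every $h_j$ is conserved by (\ref{rhot}).

Let $\lambda$ now be a spectral parameter and $\vec\sigma$ the Pauli matrices. Consider
\begin{equation}\label{lax}
\Phi_x=\frac{i\lambda}{2}(\vec S\cdot\vec\sigma)\Phi,\qquad \Phi_t=-\frac{i\lambda}{2}(\vec M\cdot\vec\sigma)\Phi,
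\end{equation}
where
\begin{equation}\label{MM}
\vec M=-\sum_jc_j\sum_{l=0}^{j-1}\lambda^{j-1-l}\vec X_l+\frac1{d(\lambda)}\sum_{k=0}^{s-1}\ \sum_{l=k+1}^sd_l\,\lambda^{l-k-1}\vec Y_k .
\end{equation}
The compatibility condition of (\ref{lax}) is $\vec S_t+\vec M_x+\lambda\vec S\times\vec M=0$. For large $\lambda$, the second term of (\ref{MM}) equals $\sum_{k\ge0}\lambda^{-k-1}\vec Y_k$. Both parts of $\vec M$ therefore telescope, and
\[
\vec M_x+\lambda\vec S\times\vec M=-\Big(\sum_jc_j\vec X_j+\vec Y_0\Big)\times\vec S .
\]
The compatibility condition is thus the spin equation in (\ref{can}). This proves (d) and completes the proof of the theorem.

The $\vec Y_k$ and $c_j$ are unique. To see this, take the difference of the extended chains of two canonical forms. It has bounded order, and by (\ref{rec}) each of its terms is a combination of the $\vec X_j$ with first integrals as coefficients. The coefficient of $\vec X_j$ in one term equals that of $\vec X_{j+1}$ in the next. A nonzero coefficient would make the order unbounded, by (H1).

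\section{Induced surfaces}

Let $\vec r(x,t)$ be the position vector of the curve, so that $\vec r_x=\vec S$. If $d_0\ne0$, the compatibility condition at $\lambda=0$ can be integrated once. Up to a time-dependent translation,
\[
\vec r_t=-\vec M|_{\lambda=0}=\sum_jc_j\vec X_{j-1}-\frac1{d_0}\sum_{k=0}^{s-1}d_{k+1}\vec Y_k .
\]
The velocity is thus a local vector, and the metric $dx^2+2\vec S\cdot\vec r_t\,dx\,dt+|\vec r_t|^2dt^2$ of the swept surface is local as well. For the M-XCIX equation we have $c_2=-1$, $d=\lambda-2a$ and $\vec Y_0=2\vec W/a$. This gives $\vec r_t=-\vec r_x\times\vec r_{xx}+\vec W/a^2$, in agreement with \cite{M}.

\section{Conclusions}

We have determined the finite-dimensional self-consistent potentials in which a space curve keeps infinitely many of its Heisenberg integrals. They reduce to the canonical form (\ref{can}), globally in the linear case and near generic points otherwise. The NLS counterpart is (\ref{nls}) and the Lax pair is (\ref{lax}). The three systems of \cite{M} have degree one, and the wider family proposed there contains no further nontrivial integrable coupling.

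The notion of integrability used here concerns densities that depend on the curve alone. It does not cover densities that involve the potential or fixed directions in space, as in the anisotropic Landau--Lifshitz equation. Without the rest state assumed in (C), it also leaves aside motions that belong to a different hierarchy, such as the Fokas--Lenells spin systems \cite{RTLS}.

\end{document}
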